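# A short proof of the stochastic Perron theorem for robust feedback switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Cosso and Pham showed that the stochastic Perron envelopes of a robust feedback switching problem are a viscosity supersolution and a viscosity subsolution of a system of variational inequalities. Under a no-free-loop condition, this characterizes the value function and gives the dynamic programming principle. We prove these statements under the same hypotheses, using one explicit barrier, one propagation lemma, and one perturbation that serves both players. Beyond basic Itô calculus, the only result we quote is the Crandall–Ishii lemma.

## 1. Previous work and what is new

The theorem is due to Bayraktar, Cosso and Pham [2, Theorem 3.1 and Corollary 4.1]. Their proof adapts the stochastic Perron method of Bayraktar and Sîrbu [3, 4], in the form Sîrbu gave it for games and model uncertainty [11, 12]. I know of no other proof. Sîrbu's asymptotic Perron method [13] treats games without switching costs. The later work of Azimzadeh [1] and Perninge [10] concerns impulse games with different strategy classes and hypotheses.

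The theorem is a statement about Perron envelopes, and our proof is still a Perron argument. The local perturbation ("bump") goes back to Ishii [7], and the pasting of feedback strategies is taken from [11]. The simplification comes from two new ingredients.

**Propagation of safe sets.** We fix one candidate function and consider the sets of states from which a player can guarantee it. Three closure rules for these sets hold for both players (Lemma 3). They make approximation of the envelopes unnecessary, and they reduce the interior viscosity inequalities to checking a single move.

**A barrier for all regimes at once.** Multiplying the vector $g(x_0,\cdot)$ by a cutoff slightly below $1$ gives a smooth function that satisfies every switching constraint. This works even for merely continuous costs with free loops (Lemma 1). Barriers are standard in the analytic theory; see [9], where the switching costs are built into them. Scaling to gain slack is also a familiar device for quasi-variational inequalities.

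| Task | In [2] | Here |
|---|---|---|
| Nonempty classes and terminal conditions | A growth barrier and two bump constructions | One formula |
| Passing from an envelope to members of its class | A lattice lemma, countable selection from [3], monotone approximation, and a Dini lemma | A finite subcover |
| Interior inequalities | Three bump constructions, each with its own pasting of strategies | One construction |

No result of [2] is used. For completeness we also prove the comparison principle, which [2] quotes, and the routine facts about strategies. I claim no novelty for those two parts.

Four conventions in the arXiv text of [2] need correcting, and read literally the theorem is false. We prove the intended statement. Appendix B gives each correction and the reason for it.

## 2. Setting and statement

Let $U$ be a compact metric space, $\mathbb I=\{1,\dots,m\}$, $P=[0,T]\times\mathbb R^d$ and $E=P\times\mathbb I$. Write $w_i=w(\cdot,i)$, $c_{ij}=c(\cdot,i,j)$ and $f^{i,a}=f(\cdot,i,a)$. Put
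$$M_iw=\max_{j\ne i}(w_j-c_{ij}),\qquad 
\mathcal L^{i,a}\varphi=\partial_t\varphi+b(x,i,a)\cdot D_x\varphi+\tfrac12\operatorname{tr}\big(\sigma\sigma^{\top}(x,i,a)D_x^2\varphi\big).$$
The hypotheses are those of [2].

- **(H1)** $b$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $(i,a)$.
- **(H2)** $f,g,c$ are continuous and have polynomial growth in $x$. Also $c\ge0$ and $g_i\ge M_ig$.
- **(H3)** $c_{ii}=0$, and at every $x$ each cycle through two or more distinct regimes has positive total cost.

The equation is
$$\min\Big\{-\inf_{a\in U}\big(\mathcal L^{i,a}w_i+f^{i,a}\big),\ w_i-M_iw\Big\}=0\quad\text{on }[0,T)\times\mathbb R^d,\qquad w(T,\cdot)=g.\tag{1}$$
Viscosity subsolutions are upper semicontinuous and satisfy $w(T,\cdot)\le g$. Supersolutions are lower semicontinuous and satisfy $w(T,\cdot)\ge g$. A locally bounded function is a solution if its upper and lower semicontinuous envelopes are a subsolution and a supersolution, respectively.

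### Strategies

Fix an initial time $s$. Let $W$ be a Brownian motion for a filtration $(\mathcal F_t)_{t\ge s}$ that satisfies the usual conditions. The set $\mathcal U_s$ of *open-loop controls* consists of the progressively measurable $U$-valued processes.

Feedback strategies are functions of a path $y=(y^X,y^I)$ on $[s,T]$. Here $y^X$ is continuous in $\mathbb R^d$, and $y^I$ is left-continuous with right limits in $\mathbb I$. Let $(\mathcal B_t)$ be the raw filtration on paths. Its $[s,T]$-valued stopping times are called *stopping rules*. Let $\mathcal B_\tau^+$ be generated by $\mathcal B_\tau$ and $y^I(\tau+)$, where $y^I(T+)=y^I(T)$.

A *switching strategy* $\alpha=(\tau_n,\iota_n)_{n\ge0}\in\mathcal A_s$ consists of nondecreasing stopping rules $\tau_n$ and $\mathcal B_{\tau_n}$-measurable regimes $\iota_n$, subject to the following condition.

> **(F)** If $y_{n+1}=y_n$ on $[s,\tau_n(y_n)]$ for all $n$, then $\tau_n(y_n)=T$ for large $n$.

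The pairs with $\tau_n<T$ are its *actions*.

A *continuation from* a stopping rule $\tau$ is defined for each player.

- For the switcher, it is a switching strategy whose actions all occur strictly after $\tau$. Those from $s$ form $\mathcal A_{s+}$.
- For nature, it is an *elementary control*. This consists of stopping rules $\tau=\theta_0\le\dots\le\theta_k=T$ and, on each $(\theta_{l-1},\theta_l]$, a $\mathcal B^+_{\theta_{l-1}}$-measurable value in $U$. Those from $s$ form $\mathcal U_s^E$.

For either player, $\alpha\otimes_\tau\beta$ means: follow $\alpha$ up to and including $\tau$, then follow the continuation $\beta$.

The *play* of $(\alpha,u)$ from $(s,x,i)$ is the solution of
$$dX_t=b(X_t,I_t,u_t)\,dt+\sigma(X_t,I_t,u_t)\,dW_t,\qquad I_t=\iota_n\ \text{ on }[\tau_n,\tau_{n+1}),$$
with $X_s=x$, $I_{s-}=i$, $I_t=i$ before $\tau_0$, and $I_T=I_{T-}$. All path functionals are evaluated along $(X,I_{\cdot-})$. Appendix A proves two routine facts.

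- **(R1)** Plays exist and are unique. Two plays from the same point coincide as long as their strategies give the same instructions. For $q\ge2$, uniformly in the strategies,
$$\mathbb E\sup_{s\le r\le t}|X_r-x|^q\le C_q(1+|x|^q)(t-s)^{q/2}.$$
- **(R2)** Concatenation preserves admissibility. So does choosing between two continuations from $\tau$ according to a set in $\mathcal B^+_\tau$.

### Values and stochastic semisolutions

Put $Z_t=(t,X_t,I_t)$ and
$$G_t=\int_s^tf(X_r,I_r,u_r)\,dr-\sum_{n:\ \tau_n\le t,\ \tau_n<T}c(X_{\tau_n},I_{\tau_n-},I_{\tau_n}).$$
With $J=\mathbb E[G_T+g(X_T,I_T)]$, the two value functions are
$$V=\sup_{\alpha\in\mathcal A_s}\inf_{u\in\mathcal U_s}J,\qquad \overline V=\sup_{\alpha\in\mathcal A_s}\inf_{u\in\mathcal U^E_s}J.$$

For continuous $w:E\to\mathbb R$ of polynomial growth and stopping rules $\tau\le\rho$, set
$$\Delta^w_{\tau,\rho}=\big(G_\rho+w(Z_\rho)\big)-\big(G_\tau+w(Z_\tau)\big).$$
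This has an integrable upper bound, so its conditional expectations exist in $[-\infty,\infty)$. The two Perron classes consist of such functions $w$.

- $w\in\mathcal V^-$ if $w(T,\cdot)\le g$ and, for all $(s,\tau,\rho)$, the switcher has a continuation $\beta$ from $\tau$ with $\mathbb E[\Delta^w_{\tau,\rho}\mid\mathcal F_\tau]\ge0$ in every play of $(\alpha\otimes_\tau\beta,u)$. Here $(x,i)$, $\alpha\in\mathcal A_s$ and $u\in\mathcal U_s$ are arbitrary.
- $w\in\mathcal V^+$ if $w(T,\cdot)\ge g$ and, for all $(s,\tau,\alpha)$, nature has a continuation $\beta$ from $\tau$ with $\mathbb E[\Delta^w_{\tau,\rho}\mid\mathcal F_\tau]\le0$ in every play of $(\alpha,u\otimes_\tau\beta)$. Here $(x,i)$, $u\in\mathcal U^E_s$ and $\rho\ge\tau$ are arbitrary.

Let $v^-=\sup\mathcal V^-$ and $v^+=\inf\mathcal V^+$. For a stopping rule $\rho$, define
$$R_\rho w(s,x,i)=\sup_{\alpha\in\mathcal A_{s+}}\inf_{u\in\mathcal U_s}\mathbb E[G_\rho+w(Z_\rho)].$$
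Define $\overline R_\rho$ in the same way with $\mathcal U^E_s$ in place of $\mathcal U_s$.

**Theorem.** *Assume (H1) and (H2).*

**(A)** *We have $v^-\le V\le\overline V\le v^+$, and all four functions have polynomial growth. The function $v^-$ is a viscosity supersolution of (1), and $v^+$ is a viscosity subsolution.*

**(B)** *If (H3) also holds, the four functions coincide and are continuous. Their common value is the unique viscosity solution of (1) with polynomial growth. For every $s$ and every stopping rule $\rho$, the dynamic programming principle $V=R_\rho V=\overline R_\rho V$ holds at time $s$.*

## 3. Proof of (A)

### 3.1. Bounds and terminal conditions

**Lemma 1.** *For every $x_0$ and $\varepsilon>0$ there are $w^\pm\in\mathcal V^\pm$ with $|w_i^\pm(T,x_0)-g_i(x_0)|\le2\varepsilon$ for all $i$.*

*Proof.* Choose $\kappa\in(0,1)$ with $(1-\kappa)\max_i|g_i(x_0)|<\varepsilon$. On some neighbourhood of $x_0$,
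$$\kappa\, c_{ij}(x_0)\le c_{ij}(x)\quad\text{for all }i\ne j.$$
This follows from continuity when $c_{ij}(x_0)>0$, and from $c\ge0$ otherwise.

Take a smooth $\chi$ with compact support in that neighbourhood and $0\le\chi\le\chi(x_0)=\kappa$. Put $\gamma_i(x)=\chi(x)g_i(x_0)$. By (H2),
$$\gamma_j-\gamma_i\le\chi\,c_{ij}(x_0)\le c_{ij}\quad\text{on }\mathbb R^d.\tag{2}$$

Let $q$ be an even integer exceeding the growth exponents in (H2), and let $h=1+|x|^q$. Since $|g_i-\gamma_i|<\varepsilon$ near $x_0$, there is $K$ such that
$$|g_i-\gamma_i|\le k:=\varepsilon+K|x-x_0|^q\quad\text{on }\mathbb R^d.$$
Since $b$ and $\sigma$ grow at most linearly, there is $\lambda$ such that, for all $i$ and $a$,
$$|\mathcal L^{i,a}h|\le\lambda h,\qquad |f^{i,a}|+|\mathcal L^{i,a}\gamma_i|+|\mathcal L^{i,a}k|\le\lambda h.$$
Define
$$w_i^\pm=\gamma_i\pm\big[k+(e^{\lambda(T-t)}-1)h\big].$$
Then $w^-\le g\le w^+$ at time $T$, and the stated bound at $x_0$ holds. Moreover,
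$$\pm\big(\mathcal L^{i,a}w_i^\pm+f^{i,a}\big)\le\lambda h-\lambda e^{\lambda(T-t)}h+(e^{\lambda(T-t)}-1)\lambda h=0.$$

Apply Itô's formula; the stochastic integrals are martingales by (R1). The continuation that never switches shows $w^-\in\mathcal V^-$. Any constant control shows $w^+\in\mathcal V^+$, because by (2) no switch raises $w^+$ by more than it costs. ∎

Taking $\tau=s$ in the definitions gives
$$v\le R_\rho v\quad(v\in\mathcal V^-),\qquad \overline R_\rho w\le w\quad(w\in\mathcal V^+).\tag{3}$$
An elementary control evaluated along its play is an open-loop control with the same play. Hence $V\le\overline V$ and $R_\rho\le\overline R_\rho$.

**Lemma 2.** *We have $v^-\le V$ and $\overline V\le v^+$.*

*Proof.* The first inequality follows from (3) with $\rho=T$. The second is clear at $s=T$, so let $s<T$ and $w\in\mathcal V^+$.

In (3), take $\rho=s+\delta$ and the strategy whose only action is a switch to $j$ at $s+\delta$. Letting $\delta\downarrow0$ and using (R1) gives $w_i\ge M_iw$. Thus $G_s+w(Z_s)\le w_i(s,x)$ for every $\alpha\in\mathcal A_s$, including those that act at time $s$. The definition of $\mathcal V^+$, with $\tau=s$ and $\rho=T$, now supplies for each $\alpha$ a control $u\in\mathcal U_s^E$ with $J\le w_i(s,x)$. ∎

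Lemmas 1 and 2 give the chain of inequalities in (A), the polynomial growth, and $v^\pm(T,\cdot)=g$. As envelopes of continuous functions, $v^-$ is lower semicontinuous and $v^+$ is upper semicontinuous. Only the interior viscosity inequalities remain.

### 3.2. Safe sets

We treat both players at once, using this notation.

| Player | $\mathcal V$ | $\hat v$ | $\preceq$ | $\vee$ | Data |
|---|---|---|---|---|---|
| Switcher | $\mathcal V^-$ | $v^-$ | $\le$ | $\max$ | $(s,\tau,\rho)$ |
| Nature | $\mathcal V^+$ | $v^+$ | $\ge$ | $\min$ | $(s,\tau,\alpha)$ |

Fix a player and a continuous function $w$ of polynomial growth. Call a Borel set $B\subset E$ *safe* if, for all data, the player has a continuation from $\tau$ such that
$$\mathbb E[\Delta^w_{\tau,\rho}\mid\mathcal F_\tau]\succeq0\quad\text{on }\{Z_\tau\in B\},$$
for all the choices left arbitrary in the definition of $\mathcal V$. Thus $w\in\mathcal V$ exactly when $w(T,\cdot)\preceq g$ and $E$ is safe.

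**Lemma 3.**

1. *If $v\in\mathcal V$ and $v\preceq w$, then the contact set $\{v=w\}$ is safe.*
2. *A finite union of safe sets is safe.*
3. *Let $S$ be safe and let $B$ be Borel. Suppose that, for all data, the player has a continuation $\beta$ from $\tau$ and a stopping rule $\theta\ge\tau$ with the following property. Whenever $\beta$ is used, on $\{Z_\tau\in B\}$ we have*
$$\mathbb E[\Delta^w_{\tau,\theta\wedge\rho}\mid\mathcal F_\tau]\succeq0,\qquad\text{and}\qquad Z_\theta\in S\ \text{ if }\theta<\rho.\tag{4}$$
*Then $B$ is safe.*

*Proof.* (1) Use the continuation for $v$. If $Z_\tau$ lies in the contact set, then $\Delta^w_{\tau,\rho}\succeq\Delta^v_{\tau,\rho}$.

(2) For two safe sets $B_1,B_2$, use the continuation for $B_1$ if $Z_\tau\in B_1$, and the one for $B_2$ otherwise. This is admissible by (R2). By (R1), on each of these two $\mathcal F_\tau$-events the play is that of the chosen continuation.

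(3) Put $\rho'=\max(\theta,\rho)$. Let $\beta'$ be the continuation from $\theta$ provided by $S$, for the data $(s,\theta,\rho')$ or $(s,\theta,\alpha)$ respectively. Use $\beta\otimes_\theta\beta'$, and write
$$\Delta^w_{\tau,\rho}=\Delta^w_{\tau,\theta\wedge\rho}+\Delta^w_{\theta,\rho'}.$$
Up to and including $\theta$ the play is that of $\beta$, so (4) holds on $\{Z_\tau\in B\}$. On this event, either $\theta\ge\rho$ and the last term vanishes, or $Z_\theta\in S$. In both cases its conditional expectation given $\mathcal F_\theta$ is $\succeq0$. The tower property finishes the proof. ∎

### 3.3. The interior inequalities

Suppose that the required viscosity inequality for $\hat v$ fails at $p_0=(t_0,x_0)$ with $t_0<T$, in regime $i$, for a test function $\varphi\in C^{1,2}$. After adding a constant and a multiple of $|p-p_0|^4$, we may assume that $\varphi(p_0)=\hat v_i(p_0)$ and $\varphi\prec\hat v_i$ elsewhere.

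For $0<r<T-t_0$, let $Q$, $\overline Q$ and $\partial Q$ be the sets of $p\in P$ with $|p-p_0|<r$, $\le r$ and $=r$, respectively. Put $\psi=\varphi+\delta$ for the switcher and $\psi=\varphi-\delta$ for nature.

Failure of the inequality means that one entry of the minimum in (1) is negative (for the switcher), or that both entries are positive (for nature). By continuity, compactness of $U$, and the definition of $\hat v$, one of the following holds for all sufficiently small $r,\delta>0$.

- **(a) Switcher.** $\mathcal L^{i,a}\psi+f^{i,a}\ge0$ on $\overline Q$ for all $a\in U$.
- **(b) Switcher.** For a fixed $j\ne i$ and a fixed $v^j\in\mathcal V^-$,
$$\max_{\overline Q}\psi+2r\max_{\overline Q\times U}|f^{i,a}|\le\min_{\overline Q}\,(v^j_j-c_{ij}).$$
- **(c) Nature.** For a fixed $a\in U$ and fixed $v^j\in\mathcal V^+$, one for each $j\ne i$,
$$\mathcal L^{i,a}\psi+f^{i,a}\le0\quad\text{and}\quad v^j_j-c_{ij}\le\psi\quad\text{on }\overline Q.$$

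**The candidate.** Fix such an $r$. The open sets $\{\varphi\prec v_i\}$, $v\in\mathcal V$, cover the compact set $\partial Q$. Choose a finite family $F\subset\mathcal V$ that gives a subcover and contains the functions $v^j$ above. Put $\bar w=\bigvee_{v\in F}v$, and take $\delta$ so small that $\psi\preceq\bar w_i$ on $\partial Q$. Define
$$w=\bar w\vee\psi\ \text{ on }\overline Q\times\{i\},\qquad w=\bar w\ \text{ elsewhere}.$$
Then $w$ is continuous, has polynomial growth, and satisfies $w(T,\cdot)\preceq g$. Also $w_i(p_0)\succ\hat v_i(p_0)$, so $w\notin\mathcal V$. We obtain a contradiction by showing that $E$ is safe.

By Lemma 3(1) and (2), the set $S=\bigcup_{v\in F}\{v=w\}$ is safe. Its complement $B$ lies in $Q\times\{i\}$, and $w=\psi$ on $B$. It remains to find a move satisfying (4).

**The move.** Let $\zeta=\inf\{t\ge\tau:(t,y^X(t))\notin Q\}$.

- In case (a), put $\theta=\zeta\wedge\rho$ and do not switch.
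- In case (b), put $\theta=\zeta\wedge\rho$. Switch to $j$ at $\theta$ if $\theta>\tau$, and take no other action.
- In case (c), hold the control $a$. With $\alpha=(\tau_n,\iota_n)$ the given strategy and $\min\emptyset=T$, put
$$\theta=\zeta\wedge\min\{\tau_n:\ \tau<\tau_n<\tau_{n+1},\ \iota_n\ne i\}.$$
This is a stopping rule, since the condition on $n$ is $\mathcal B_{\tau_n}$-measurable. When $Z_\tau\in B$, it is the first time after $\tau$ that $Z$ leaves $Q\times\{i\}$.

Work on $\{Z_\tau\in B\}$ and put $\vartheta=\theta\wedge\rho$. In every case $\vartheta<T$ and $Z_t\in Q\times\{i\}$ for $\tau\le t<\vartheta$. If $\theta<\rho$, then $Z_\theta\notin Q\times\{i\}$, so $Z_\theta\in S$. This is the second half of (4).

In cases (a) and (c),
$$\Delta^w_{\tau,\vartheta}\ \succeq\ \int_\tau^\vartheta f(X_t,i,u_t)\,dt+\psi(\vartheta,X_\vartheta)-\psi(\tau,X_\tau).$$
If $I_\vartheta=i$, this follows from $w_i\succeq\psi$ on $\overline Q$; any costs paid in case (c) only help. If $I_\vartheta=j\ne i$, we are in case (c), at least $c_{ij}(X_\vartheta)$ has been paid, and $w_j-c_{ij}\le v^j_j-c_{ij}\le\psi$. By Itô's formula, the right-hand side has conditional expectation $\succeq0$ given $\mathcal F_\tau$.

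In case (b), either $\vartheta=\tau$ and $\Delta^w_{\tau,\vartheta}=0$, or
$$\Delta^w_{\tau,\vartheta}=\int_\tau^\vartheta f(X_t,i,u_t)\,dt+w_j(\vartheta,X_\vartheta)-c_{ij}(X_\vartheta)-\psi(\tau,X_\tau)\ge0.$$
The last inequality uses $\vartheta-\tau\le2r$ and $w_j\ge v_j^j$.

So (4) holds in all cases. By Lemma 3, $B$ is safe, and hence so is $E=B\cup S$. This contradiction proves (A). ∎

## 4. Proof of (B)

We use the following form of the Crandall–Ishii lemma [5, Theorem 3.2].

> Let $O\subset\mathbb R^N$ be locally compact, let $v$ be upper semicontinuous on $O$, and let $w$ be lower semicontinuous on $O$. Suppose that $v(p)-w(p')-\frac n2|p-p'|^2$ has a local maximum at $(\hat p,\hat p')$, and put $\pi=n(\hat p-\hat p')$. Then there are limiting jets $(\pi,A)\in\overline J_O^{2,+}v(\hat p)$ and $(\pi,A')\in\overline J_O^{2,-}w(\hat p')$ such that $A\xi\cdot\xi-A'\xi'\cdot\xi'\le3n|\xi-\xi'|^2$ for all $\xi,\xi'$.

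The next proof is the no-loop argument of Ishii and Koike [8]; see also [6].

**Lemma 4.** *Assume (H1)–(H3). If $v$ is a subsolution and $w$ a supersolution of (1), both of polynomial growth, then $v\le w$.*

*Proof.* Let $\Lambda=e^{\lambda(T-t)}(1+|x|^q)$, where $q$ is even and exceeds the growth exponents of $v$ and $w$. Choose $\lambda$ so large that $\mathcal L^{i,a}\Lambda\le-1$ for all $i,a$.

Suppose that $v>w$ somewhere. For small $\eta>0$, the function $\max_i(v_i-w_i)-\eta\Lambda$ attains a positive maximum at some $p_0=(t_0,x_0)$. The terminal inequalities force $t_0<T$. We claim that every index $i$ maximizing $(v_i-w_i)(p_0)$ satisfies
$$w_i(p_0)\ge M_iw(p_0),\qquad v_i(p_0)\le M_iv(p_0).\tag{5}$$

Put $\phi=\eta\Lambda+|p-p_0|^4$. Let $(p_n,p_n')$ maximize
$$v_i(p)-\phi(p)-w_i(p')-\tfrac n2|p-p'|^2,$$
where $p,p'$ range over a compact neighbourhood of $p_0$ in $O=[0,T)\times\mathbb R^d$. The point $p_0$ is the strict maximum of $v_i-\phi-w_i$. Comparing with the value at $(p_0,p_0)$ and using semicontinuity gives
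$$p_n,p'_n\to p_0,\qquad n|p_n-p_n'|^2\to0,\qquad v_i(p_n)\to v_i(p_0),\qquad w_i(p_n')\to w_i(p_0).$$
A paraboloid touches $w_i$ from below at $p'_n$, so $w_i(p_n')\ge M_iw(p'_n)$. Since $M_iw$ is lower semicontinuous, the first inequality in (5) follows.

Suppose the second fails. Since $M_iv$ is upper semicontinuous, $v_i>M_iv$ at $p_n$ for large $n$. The same is eventually true along any sequence defining a limiting jet at $p_n$. Thus the differential part of the subsolution inequality holds for those jets.

Apply the Crandall–Ishii lemma to $v_i-\phi$ and $w_i$, and subtract the two differential inequalities. By (H1),
$$0\le Cn|p_n-p'_n|^2+\sup_{a\in U}\big[f^{i,a}(x_n)-f^{i,a}(x_n')+\mathcal L^{i,a}\phi(p_n)\big].$$
The right-hand side has upper limit at most $-\eta$. This contradiction proves (5).

By (5), each maximizing index $i$ has a successor $j\ne i$ such that, at $p_0$,
$$v_j-v_i\ge c_{ij}\ge w_j-w_i.$$
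Hence $j$ is also maximizing. Following successors produces a cycle. Summing the first inequality around it shows that its total cost is at most $0$, contrary to (H3). ∎

By (A) and Lemma 4, $v^+\le v^-$. Therefore $v^-=V=\overline V=v^+$, and this function is a continuous viscosity solution. If $w$ is any solution of polynomial growth, Lemma 4 gives $w^*\le V\le w_*$ for its semicontinuous envelopes, so $w=V$.

Finally, for $v\in\mathcal V^-$ and $w\in\mathcal V^+$, inequality (3) and monotonicity give
$$v\le R_\rho v\le R_\rho V\le\overline R_\rho V\le\overline R_\rho w\le w.$$
Taking the supremum over $v$ and the infimum over $w$ proves the dynamic programming principle. ∎

## Appendix A. The routine facts

A measurable path functional is $\mathcal B_t$-measurable exactly when it depends only on $y|_{[s,t]}$. This is Galmarino's test; to see it, compose with $y\mapsto y(\cdot\wedge t)$. Consequently, if $y'=y$ on $[s,\tau(y)]$, then $\tau$ and all $\mathcal B_\tau$-measurable functionals agree at $y$ and $y'$. In particular, the times $\tau_n(y_n)$ in (F) are nondecreasing. A stopping rule evaluated along an adapted path is a stopping time.

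**Proof of (R1).** For a given adapted regime process and an open-loop control, the equation for $X$ is a Lipschitz SDE. For an elementary control, solve it successively on the finitely many intervals $(\theta_{l-1},\theta_l]$. The value of the control is known at each left endpoint.

Let $Y^0$ be the path $(X,I_{\cdot-})$ obtained with the regime frozen at $i$. Obtain $Y^{n+1}$ by keeping $Y^n$ up to $\tau_n(Y^n)$ and continuing with the regime frozen at $\iota_n(Y^n)$. By (F), for each $\omega$ this sequence is eventually constant. Its limit $Y$ agrees with $Y^n$ up to $\tau_n(Y^n)$. Hence $(\tau_n,\iota_n)(Y)=(\tau_n,\iota_n)(Y^n)$, and $Y$ is a play.

The same induction, with pathwise uniqueness at each step, shows that any solution up to a stopping time agrees with $Y$ up to that time. This gives uniqueness and the coincidence statement. The moment bound is the usual consequence of linear growth and the Burkholder–Davis–Gundy and Gronwall inequalities.

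**Proof of (R2).** Both operations are instances of one instruction: follow $\alpha$ through $\tau$, then follow $\beta^1$ on $A\in\mathcal B_\tau^+$ and $\beta^2$ off $A$.

For nature, arrange the finitely many break points in increasing order. These order statistics are stopping rules. The value after each of them has the required measurability, because $D\in\mathcal B^+_\theta$ implies $D\cap\{\theta\le\vartheta\}\in\mathcal B^+_\vartheta$.

For the switcher, let $N$ be the number of actions of $\alpha$ at or before $\tau$. It is finite by (F). List these $N$ actions, followed by the chosen $\beta^l$, as $(\hat\tau_n,\hat\iota_n)$. Fix $t<T$. On $\{\tau\ge t\}$, the actions up to $t$ are those of $\alpha$. On $\{\tau<t\}$, both $N$ and $l$ are determined by $y|_{[s,t]}$. So $\hat\tau_n$ is a stopping rule and $\hat\iota_n$ is $\mathcal B_{\hat\tau_n}$-measurable.

Suppose that a sequence $(y_n)$ violates (F) for this list. Then $t_n=\hat\tau_n(y_n)<T$ for all $n$. If $t_n\le\tau(y_n)$ for all $n$, the sequence violates (F) for $\alpha$. Otherwise $\tau(y_k)<t_k$ for some $k$. All $y_n$ with $n\ge k$ agree on $[s,t_k]$, so they share the same $N$ and $l$. Then $(y_{\max(n+N,k)})_{n\ge0}$ violates (F) for $\beta^l$. Both cases are impossible. ∎

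## Appendix B. Corrections to the conventions of [2]

These remarks refer to the arXiv text. In the first two, take $m=2$, $b=\sigma=f=0$, $g_i=i$ and $c_{ij}=|i-j|$. Hypotheses (H1)–(H3) hold, and the solution of (1) is $w_i=i$.

1. **Costs are counted on $(\tau,\rho]$.** In [2] they are counted on $[\tau,\rho)$, although $I_\rho$ is the regime after switching. A switch at $\rho$ is then free. In the example, every $w\in\mathcal V^+$ would satisfy $w_1(s,x)\ge w_2(t,x)$ for $s<t<T$. This forces $v_1^+(T,x)\ge2>g_1$, contradicting (A).

2. **$I_{s-}=i$.** The printed convention $I_{s-}=I_s$ makes a switch at the initial time free. In the example it gives $V_1(s,x)=2$ for $s<T$, contradicting (B).

3. **Concatenation renumbers the second strategy.** The displayed formula in [2] does not renumber. It therefore deletes the first $N$ actions of the second strategy when the first strategy has already acted $N$ times.

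4. **$\mathcal B_\tau^+$ adds only the new regime to $\mathcal B_\tau$.** This is the meaning stated in [2, Remark 3.1]. The full right-limit $\sigma$-field would also reveal the germ of $X$ after $\tau$, and plays need not exist. For example, take $\dot X=\xi$, where $\xi=-1$ if the upper right derivative of $X$ at $s$ is positive, and $\xi=1$ otherwise.

With these corrections, the terminal condition for $v^+$ also needs a different argument from Step II(ii) of [2], which lowers a single regime. Every member of $\mathcal V^+$ satisfies $w_i\ge M_iw$, as the proof of Lemma 2 shows. For $c\equiv0$, which (A) allows, members are therefore independent of the regime, and lowering just one regime leaves the class. Lemma 1 avoids this difficulty and does not use (H3).
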